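\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\loc}{loc}

\title[The plasmonic problem for polyhedra]{A short variational treatment of the plasmonic problem for polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the description, due to de Le\'on-Contreras and Perfekt, of the essential spectrum of the Neumann--Poincar\'e operator in the energy space of a Lipschitz polyhedron or polyhedral cone. Their refinement for convex cones is included. The main estimate comes from reflecting potentials across a spherical polygon. It replaces the spectral theory in weighted $L^2$-spaces on which the original proof is built.
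\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Suppose that a bounded Lipschitz polyhedron $\Omega\subset\R^3$ is filled with a material of relative permittivity $\epsilon$. In the quasi-static regime the electric potential is harmonic off $\partial\Omega$ and continuous across it, while $\epsilon$ couples its two normal derivatives. For potentials of finite energy, this is the spectral problem for the Neumann--Poincar\'e operator
$$Kf(x)=\frac{1}{4\pi}\int_{\partial\Omega}\frac{(y-x)\cdot n_y}{|x-y|^3}f(y)\,dS(y),\qquad x\in\partial\Omega,$$
on $H^{1/2}(\partial\Omega)$, or for its $L^2$-adjoint $K^\ast$ on $H^{-1/2}(\partial\Omega)$, at the point $\lambda=\frac{\epsilon+1}{2(\epsilon-1)}$.

The essential spectrum created by a singular boundary is known for planar corners \cite{BZ19,PP17}, rotationally symmetric conical points \cite{HP18}, and wedges \cite{Per19}. Polyhedra were settled by de Le\'on-Contreras and Perfekt \cite{LP}. They first develop a spectral theory in a scale of weighted spaces $L^2_\alpha$, $0\le\alpha<1$, using Elschner's estimates \cite{Els92} and the index theory of Mellin operators. They then reach the energy space by letting $\alpha\to1$, with the help of symmetrization, extrapolation of compactness, and the planar theorem of \cite{PP17}. Jung \cite{Jung} has recently shown, for very general domains, that spectra of blow-up limits are contained in the essential spectrum. This generalizes one inclusion in the second theorem below.

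\subsection{Results}
We give a direct proof of the two main theorems of \cite{LP}. Let $\Gamma$ be a Lipschitz polyhedral cone with vertex $0$, bounding the solid cone $\hat\Gamma$. Let $\beta_1,\dots,\beta_J$ be the interior angles of the spherical polygon $\gamma=\Gamma\cap S^2$, and put
$$b=\max_{1\le j\le J}\frac{|1-\beta_j/\pi|}{2}.$$
For $\xi\in\R$, let $H(i\xi)$ be the double layer potential operator of $-\Delta_{S^2}+1/4+\xi^2$ on $\gamma$. Let $\Lambda^\ast$ be the set of numbers which, for some $\xi\in\R$, are isolated eigenvalues of $H(i\xi)$ on $H^{1/2}(\gamma)$. The energy space $\EE(\Gamma)$ has the norm $\langle\Sg f,f\rangle_{L^2(\Gamma)}^{1/2}$, where $\Sg$ is the single layer potential.

\begin{theorem*}[\cite{LP}]
For every Lipschitz polyhedral cone $\Gamma$ there are numbers $b\le\mu_\pm<1/2$ such that $\Lambda^\ast=[-\mu_-,-b)\cup(b,\mu_+]$ and
$$\sigma(K^\ast,\EE(\Gamma))=\sigma_{\ess}(K^\ast,\EE(\Gamma))=[-b,b]\cup\Lambda^\ast.$$
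For convex $\hat\Gamma$ one has
$$\mu_-\le\mu_+=\max\sigma(H(0),H^{1/2}(\gamma))=\max\sigma(H^\ast(0),H^{-1/2}(\gamma)).$$
\end{theorem*}

\begin{theorem*}[\cite{LP}]
Let $\Gamma_1,\dots,\Gamma_I$ be the tangent cones at the vertices of a bounded Lipschitz polyhedron $\Omega$, with Neumann--Poincar\'e operators $K_1,\dots,K_I$. Then
$$\sigma_{\ess}(K,H^{1/2}(\partial\Omega))=\bigcup_{1\le i\le I}\sigma(K_i^\ast,\EE(\Gamma_i)).$$
\end{theorem*}

We work with potentials instead of charges, so that $K^\ast$ and $H^\ast(i\xi)$ measure the difference between exterior and interior energy. The main step is Lemma~\ref{lem:reflection}, which compares these two energies on the sphere with constants independent of $\xi$. This one inequality confines the essential spectrum of $H^\ast(i\xi)$ to $[-b,b]$, keeps the spectrum uniformly away from $\pm1/2$, and forces the eigenvalues to approach $[-b,b]$ as $|\xi|\to\infty$. The spectrum of the cone then follows from Plancherel's theorem and the intermediate value theorem. Localization reduces to the product rule and Rellich's theorem.

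Apart from textbook facts on Sobolev spaces and self-adjoint operators, we quote only the $L^2$-boundedness and jump relations of layer potentials. No spectral result for corners, wedges or cones is assumed. The additional results of \cite{LP} on the spaces $L^2_\alpha$ are neither used nor reproved.

The individual devices have precedents. The variational formulation goes back to Poincar\'e, see \cite{Cos07,KPS07}. We use it in the form employed by Bonnetier and Zhang \cite{BZ19}, who also obtained Weyl sequences at planar corners by truncating singular solutions. Angular reflections, combined with a partition of unity, come from the $T$-coercivity method of Bonnet-Ben Dhia, Chesnel and Ciarlet \cite{BCC12}; for the Mellin analysis of smooth conical tips in that line of work, see \cite{BCR} and its references. The link between $K$ and $H(i\xi)$ was made explicit by Qiao and Nistor \cite{QN12}. Approximate eigenvectors are concentrated at a boundary point in both \cite{Jung} and \cite{LP}, and the comparison of kernels for convex cones is taken from \cite{LP}.

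\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and passes from charges to potentials. Section~\ref{sec:sphere} deals with the spherical polygon. The two theorems are proved in Section~\ref{sec:energy}.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Polyhedral cones}
Write $\hat\gamma=\hat\Gamma\cap S^2$. Its boundary $\gamma$ is a simple closed curve made of finitely many great circle arcs, and $0<\beta_j<2\pi$. Thus $b<1/2$. If $b=0$, then $\Gamma$ is a plane, $K$ and $H(i\xi)$ vanish, and their spectra are $\{0\}$. We leave this trivial case aside and assume that $b>0$.

\subsection{Spectral theory}
The essential spectrum of $A$ is the set of $\lambda\in\C$ for which $A-\lambda$ is not Fredholm. Suppose that $A$ is bounded and self-adjoint. Then $\lambda\in\sigma(A)$ if and only if $(A-\lambda)u_n\to0$ for some unit vectors $u_n$. Moreover, $\lambda\in\sigma_{\ess}(A)$ if and only if these can be chosen to tend weakly to $0$, in which case they form a \emph{Weyl sequence}. Isolated points of $\sigma(A)$ are eigenvalues, and all its other points lie in $\sigma_{\ess}(A)$. If $A'$ is also self-adjoint, the Hausdorff distance between $\sigma(A)$ and $\sigma(A')$ is at most $\|A-A'\|$.

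\subsection{Sobolev spaces and layer potentials}
We treat three situations together:
$$(X,\tau,D)=(\R^3,0,\Omega),\qquad(\R^3,0,\hat\Gamma),\qquad(S^2,1/4+\xi^2,\hat\gamma).$$
Put $\Sigma=\partial D$, $D_+=D$, $D_-=X\setminus\overline D$, and $\nabla_\tau u=(\nabla u,\sqrt\tau\,u)$. Let $\VV$ be the completion of $C_c^\infty(X)$ in the scalar product
$$\langle u,v\rangle=\int_X\nabla_\tau u\cdot\overline{\nabla_\tau v}.$$
We write $\|u\|$ for its norm and $\|u\|_\pm=\|\nabla_\tau u\|_{L^2(D_\pm)}$. On the sphere $\VV=H^1(S^2)$. In space $\VV=\{u\in L^6:\nabla u\in L^2\}$, and $C_c^\infty(\R^3\setminus\{0\})$ is dense in it.

We recall some standard facts, see \cite[Chapter~3]{McL00}. Multiplication by $\chi\in C_c^\infty(X)$ is bounded on $\VV$. A weakly null sequence in $\VV$ tends to $0$ in $L^2_{\loc}(X)$, by Rellich's theorem. Two $H^1$-functions on $D_+$ and $D_-$ with equal traces together form an $H^1$-function. If $\Sigma$ is compact, the trace from either side is bounded from $H^1$ near $\Sigma$ to $H^{1/2}(\Sigma)$, and it maps $\VV$ onto $H^{1/2}(\Sigma)$.

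Let $\VV_0\subset\VV$ consist of the functions with zero trace on $\Sigma$, and let $\HH=\VV_0^\perp$. By orthogonality we have Dirichlet's principle,
\begin{equation}\label{eq:dirichlet}
\|u\|\le\|w\|\quad\text{if $u\in\HH$ and $w\in\VV$ have the same trace.}
\end{equation}
For compact $\Sigma$, the trace is an isomorphism of $\HH$ onto $H^{1/2}(\Sigma)$.

Let $G$ be the kernel of $(-\Delta_X+\tau)^{-1}$, and let $n$ be the outward normal of $D$. Set
$$\Sg f(x)=\int_\Sigma G(x,y)f(y)\,dS(y),\qquad K^\ast f(x)=-\int_\Sigma\partial_{n_x}G(x,y)f(y)\,dS(y),$$
for $x\in X$ and almost every $x\in\Sigma$, respectively. The double layer potential operator $K$ is the $L^2(\Sigma)$-adjoint of $K^\ast$. Outside this section, the operators $\Sg$, $K$, $K^\ast$ of the sphere are denoted by $\Sg_\xi$, $H(i\xi)$, $H^\ast(i\xi)$.

We use the following classical facts, valid for all Lipschitz domains; see \cite{CMM82,Ver84} for $\R^3$ and \cite{MT99} for $S^2$. The operator $K^\ast$ is bounded on $L^2(\Sigma)$. If $f$ belongs to the space $L^2_c(\Sigma)$ of compactly supported $L^2$-functions, then $\Sg f\in\VV$, and the jump relations $(\partial_n\Sg f)_\pm=(\pm\frac12-K^\ast)f$ hold in the sense of Green's formula:
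\begin{equation}\label{eq:jump}
\int_{D_\pm}\nabla_\tau\Sg f\cdot\overline{\nabla_\tau v}=\int_\Sigma\Big(\frac12f\mp K^\ast f\Big)\bar v\,dS,\qquad v\in C_c^\infty(X).
\end{equation}
For $\hat\Gamma$, this is the same identity as for a bounded Lipschitz domain that agrees with $\hat\Gamma$ in a ball containing the supports of $f$ and $v$.

\subsection{The energy space and the variational operator}\label{subsec:T}
Let $\EE(\Sigma)$ be the completion of $L^2_c(\Sigma)$ in the scalar product $\langle\Sg f,g\rangle_{L^2(\Sigma)}$. Let $s=s_D$ be the function equal to $\mp1/2$ on $D_\pm$, and define a bounded self-adjoint operator $T=T_D$ on $\VV$ by
$$\langle Tu,v\rangle=\int_Xs\,\nabla_\tau u\cdot\overline{\nabla_\tau v}.$$
Since $\|u\|_\pm^2=\frac12\|u\|^2\mp\langle Tu,u\rangle$, we have
\begin{equation}\label{eq:split}
\|u_n\|_\pm^2\to\tfrac12\mp\lambda\quad\text{if $\|u_n\|=1$ and $(T-\lambda)u_n\to0$.}
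\end{equation}
The next proposition is well known, cf.\ \cite{BZ19,KPS07}.

\begin{proposition}\label{prop:T}
The single layer potential extends to a unitary map $\Sg\colon\EE(\Sigma)\to\HH$, and $K^\ast$ extends to a bounded self-adjoint operator on $\EE(\Sigma)$ with $\Sg K^\ast=T\Sg$. Furthermore,
$$\sigma(T)=\sigma(K^\ast)\cup\{\pm1/2\},\qquad\sigma_{\ess}(T)=\sigma_{\ess}(K^\ast)\cup\{\pm1/2\}.$$
\end{proposition}

\begin{proof}
Let $f\in L^2_c(\Sigma)$. Adding the two identities \eqref{eq:jump} gives
\begin{equation}\label{eq:riesz}
\langle\Sg f,v\rangle=\int_\Sigma f\bar v\,dS,
\end{equation}
which extends by continuity to all $v\in\VV$. Hence $\Sg$ is isometric and the orthogonal complement of its range is $\VV_0$. This proves the first assertion. Through \eqref{eq:riesz}, the elements of $\EE(\Sigma)$ are distributions supported on $\Sigma$.

The space $\VV_0$ is the orthogonal sum of the two infinite-dimensional spaces of functions vanishing outside $D_\pm$, and $T=\mp1/2$ on these. In particular $T\HH\subset\HH$. Subtracting the identities \eqref{eq:jump} gives $\langle T\Sg f,v\rangle=\int_\Sigma(K^\ast f)\bar v\,dS$ for $v\in C_c^\infty(X)$. Thus $\Sg^{-1}T\Sg f\in\EE(\Sigma)$ is the distribution $K^\ast f$, and the remaining assertions follow.
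\end{proof}

If $\Sigma$ is compact, \eqref{eq:riesz} and the trace theorem show that $\EE(\Sigma)=H^{-1/2}(\Sigma)$ with equivalent norms. The operator $K$ on $H^{1/2}(\Sigma)$ is then dual to the self-adjoint operator $K^\ast$, and therefore similar to it through the Riesz isomorphism. So the two have the same spectrum, essential spectrum and isolated eigenvalues, and it suffices to study $K^\ast$ on $\EE(\Sigma)$.

\section{Spectral theory on the spherical polygon}\label{sec:sphere}

In this section $(X,\tau,D)=(S^2,1/4+\xi^2,\hat\gamma)$. We write $T_\xi$ for $T$, $\EE_\xi$ for $\EE(\gamma)$, and $\sigma_\xi$ for the spectrum of $H^\ast(i\xi)$ on $\EE_\xi$.

\subsection{Reflection across $\gamma$}
Put
$$\kappa=\frac{1+2b}{1-2b}=\max_{1\le j\le J}\max\Big\{\frac{\beta_j}{2\pi-\beta_j},\frac{2\pi-\beta_j}{\beta_j}\Big\}.$$

\begin{lemma}\label{lem:reflection}
There is a constant $C$, depending only on $\gamma$, such that
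$$\|u\|_\mp\le\sqrt\kappa\,\|u\|_\pm+C\|u\|_{L^2(D_\pm)}$$
for all $\xi\in\R$ and $u\in\HH$.
\end{lemma}

\begin{proof}
Interchanging $D_+$ and $D_-$ does not change $\kappa$, so we only consider the upper signs.

In polar coordinates about a point of $S^2$ the metric is $dr^2+\sin^2r\,d\theta^2$. Consider a lune $L=\{0<\theta<\beta\}$ with $\beta\in\{\pi,\beta_1,\dots,\beta_J\}$, and the complementary lune $L'=\{\beta<\theta<2\pi\}$. For $v\in H^1(L)$ define $R_Lv\in H^1(L')$ by
$$R_Lv(r,\theta)=v(r,p(2\pi-\theta)),\qquad p=\frac{\beta}{2\pi-\beta}.$$
The change of variables is bi-Lipschitz and fixes $\partial L$ pointwise, so $R_L$ preserves traces. It multiplies the integrals of $|v|^2$ and $|\partial_rv|^2$ by $1/p$, and that of $|\partial_\theta v|^2/\sin^2r$ by $p$. Hence
\begin{equation}\label{eq:lune}
\|R_Lv\|_{L^2(L')}^2\le\kappa\|v\|_{L^2(L)}^2,\qquad\|\nabla_\tau R_Lv\|_{L^2(L')}^2\le\kappa\|\nabla_\tau v\|_{L^2(L)}^2.
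\end{equation}

Cover $S^2$ by finitely many open caps $O_k$ in each of which $D_+$ agrees with such a lune $L_k$. Away from the corners a hemisphere will do. Choose real $\chi_k\in C_c^\infty(O_k)$ with $\sum\chi_k^2=1$, and set
$$w_k=R_{L_k}(\chi_ku|_{L_k}),\qquad w=\begin{cases}u&\text{on }D_+,\\ \sum\chi_kw_k&\text{on }D_-.\end{cases}$$
The trace of $w$ from $D_-$ is $\sum\chi_k^2u=u$. Thus $w\in\VV$, and \eqref{eq:dirichlet} gives $\|u\|_-\le\|w\|_-$.

Note that $\nabla_\tau(\chi_kv)-\chi_k\nabla_\tau v=(v\nabla\chi_k,0)$ does not involve $\tau$. This identity, the pointwise Cauchy--Schwarz inequality for $\sum\chi_k\nabla_\tau w_k$, and \eqref{eq:lune} yield
\begin{align*}
\|w\|_-&\le\Big(\sum\|\nabla_\tau w_k\|_{L^2(L_k')}^2\Big)^{1/2}+C_1\sum\|w_k\|_{L^2(L_k')}\\
&\le\sqrt\kappa\,\Big(\sum\|\nabla_\tau(\chi_ku)\|_{L^2(D_+)}^2\Big)^{1/2}+C_2\|u\|_{L^2(D_+)}\\
&\le\sqrt\kappa\,\Big(\sum\|\chi_k\nabla_\tau u\|_{L^2(D_+)}^2\Big)^{1/2}+C\|u\|_{L^2(D_+)},
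\end{align*}
with constants independent of $\tau$. The last sum equals $\|u\|_+^2$.
\end{proof}

\subsection{Analysis of $H^\ast(i\xi)$}

\begin{theorem}\label{thm:sphere}
For every $\xi\in\R$ we have $\sigma_{\ess}(H^\ast(i\xi),\EE_\xi)=[-b,b]$, and
\begin{equation}\label{eq:bound}
\max_{\lambda\in\sigma_\xi}|\lambda|\le\frac12\cdot\frac{\kappa_\xi-1}{\kappa_\xi+1},\qquad\kappa_\xi=\Big(\sqrt\kappa+\frac{C}{\sqrt{1/4+\xi^2}}\Big)^2.
\end{equation}
The bound in \eqref{eq:bound} is at most some $c<1/2$ independent of $\xi$, and it tends to $b$ as $|\xi|\to\infty$.
\end{theorem}

\begin{proof}
Let $\lambda\in\sigma_\xi$, and choose unit vectors $u_n\in\HH$ with $(T_\xi-\lambda)u_n\to0$. Since $\|u\|_{L^2(D_\pm)}\le\tau^{-1/2}\|u\|_\pm$, Lemma~\ref{lem:reflection} and \eqref{eq:split} give
$$\tfrac12+|\lambda|\le\kappa_\xi\big(\tfrac12-|\lambda|\big),$$
which is \eqref{eq:bound}. The last assertion holds because $\kappa_\xi\le\kappa_0$, $\kappa_\xi\to\kappa$, and $\frac{\kappa-1}{\kappa+1}=2b$. If $\lambda$ is in the essential spectrum, we may take $(u_n)$ to be a Weyl sequence. Then $u_n\to0$ in $L^2(S^2)$, so the same inequality holds with $\kappa$ in place of $\kappa_\xi$. That is, $|\lambda|\le b$.

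It remains to show that every $\lambda$ with $0<|\lambda|<b$ lies in $\sigma(T_\xi)$. Indeed, the closed set $\sigma_\xi$ then contains $[-b,b]$, by Proposition~\ref{prop:T}, and no point of this interval is isolated.

Take a corner whose angle $\beta$ satisfies $|1-\beta/\pi|=2b$, and polar coordinates about it in which $\hat\gamma=\{|\theta|<\beta/2\}$ for small $r$. Near the corner, $a=s-\lambda$ is a function of $\theta\in\R/2\pi\mathbb Z$ alone. We first find $\eta>0$ and a non-constant Lipschitz function $\phi$ such that
\begin{equation}\label{eq:ode}
(a\phi')'=\eta^2a\phi\quad\text{on }\R/2\pi\mathbb Z
\end{equation}
in the sense of distributions. With $\alpha_+=\eta\beta/2$, $\alpha_-=\eta(\pi-\beta/2)$, and $h=\cosh$ or $h=\sinh$, put
$$\phi(\theta)=\begin{cases}h(\eta\theta)/h(\alpha_+),&|\theta|\le\beta/2,\\ h(\eta(\pi-\theta))/h(\alpha_-),&\beta/2\le\theta\le2\pi-\beta/2.\end{cases}$$
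This function is continuous on the circle, and even or odd. It therefore solves \eqref{eq:ode} if $a\phi'$ is continuous at $\beta/2$, that is, if
$$\Big(\frac12+\lambda\Big)\frac{h'(\alpha_+)}{h(\alpha_+)}=\Big(\frac12-\lambda\Big)\frac{h'(\alpha_-)}{h(\alpha_-)}.$$
This is equivalent to
$$\lambda=\pm\frac{\sinh\eta(\pi-\beta)}{2\sinh\eta\pi},$$
with the upper sign for $\cosh$ and the lower sign for $\sinh$. The modulus of the right-hand side tends to $b$ as $\eta\to0$ and to $0$ as $\eta\to\infty$, so suitable $\eta$ and $h$ exist.

With $t=\log\tan(r/2)$ the metric becomes $(dt^2+d\theta^2)/\cosh^2t$, and the corner is at $t=-\infty$. Fix $0\ne\rho\in C_c^\infty((-2,-1))$ and let
$$u_n=f_n(t)\phi(\theta),\qquad f_n(t)=n^{-1/2}\rho(t/n)e^{i\eta t}.$$
Then $u_n\to0$ in $L^2(S^2)$, while $\|u_n\|\ge\|\rho\|_{L^2}\|\phi'\|_{L^2}>0$ by the conformal invariance of the Dirichlet integral. For large $n$ and $v\in C^\infty(S^2)$, we integrate by parts in $t$, apply \eqref{eq:ode}, and integrate by parts in $\theta$, obtaining
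\begin{align*}
\langle(T_\xi-\lambda)u_n,v\rangle-\tau\int_{S^2}au_n\bar v&=\iint a\,(f_n'\phi\,\partial_t\bar v+f_n\phi'\,\partial_\theta\bar v)\,dt\,d\theta\\
&=\iint(\eta^{-2}f_n''+f_n)\,a\phi'\,\partial_\theta\bar v\,dt\,d\theta.
\end{align*}
Since $\|\eta^{-2}f_n''+f_n\|_{L^2(\R)}=O(1/n)$, the last integral is $O(\|v\|/n)$. Hence $(T_\xi-\lambda)u_n\to0$, and $\lambda\in\sigma(T_\xi)$.
\end{proof}

\section{Spectral theory on cones and polyhedra}\label{sec:energy}

\subsection{The Mellin transform}
For a function $U$ on $\R^3$, write
\begin{equation}\label{eq:cylinder}
u(t,\omega)=e^{t/2}U(e^t\omega),\qquad t\in\R,\ \omega\in S^2,
\end{equation}
and let $\hat u(\xi)$ be the unitary Fourier transform of $u$ in the variable $t$.

\begin{lemma}\label{lem:mellin}
The set $\sigma(T_\xi)$ depends continuously on $\xi$ in the Hausdorff distance, and $\sigma(T_{\hat\Gamma})$ is the closure of $\bigcup_{\xi\in\R}\sigma(T_\xi)$.
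\end{lemma}

\begin{proof}
Let $U,V\in C_c^\infty(\R^3\setminus\{0\})$, and let $a$ be a bounded function of $\omega$ alone. The radial derivative of $U$ is $e^{-3t/2}(\partial_t-\frac12)u$, its angular gradient is $e^{-3t/2}\nabla_{S^2}u$, and $dx=e^{3t}\,dt\,d\omega$. Since $|i\xi-\frac12|^2=\frac14+\xi^2=\tau$, Plancherel's theorem gives
\begin{equation}\label{eq:plancherel}
\int_{\R^3}a\,\nabla U\cdot\overline{\nabla V}\,dx=\int_\R\int_{S^2}a\,\nabla_\tau\hat u(\xi)\cdot\overline{\nabla_\tau\hat v(\xi)}\,d\omega\,d\xi.
\end{equation}

The operator $B_\xi=(-\Delta_{S^2}+\tau)^{1/2}$ is unitary from $H^1(S^2)$, normed by $\|\nabla_\tau\cdot\|_{L^2}$, onto $L^2(S^2)$. By \eqref{eq:plancherel} with $a=1$ and density, $U\mapsto u$ identifies the space $\VV$ of $\R^3$ with $H^1(\R\times S^2)$, and $U\mapsto(B_\xi\hat u(\xi))_{\xi\in\R}$ is unitary from $\VV$ onto $L^2(\R;L^2(S^2))$. By \eqref{eq:plancherel} with $a=s$, the latter map turns $T_{\hat\Gamma}$ into multiplication by the self-adjoint operators $A_\xi=B_\xi T_\xi B_\xi^{-1}$, for which
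$$\langle A_\xi g,h\rangle_{L^2(S^2)}=\int_{S^2}s\,\nabla_\tau B_\xi^{-1}g\cdot\overline{\nabla_\tau B_\xi^{-1}h}\,d\omega.$$
On spherical harmonics of degree $\ell$, $B_\xi^{-1}$ is multiplication by $((\ell+\frac12)^2+\xi^2)^{-1/2}$, whose $\xi$-derivative has modulus at most $(\ell+\frac12)^{-1}$. Thus $B_\xi^{-1}\colon L^2(S^2)\to H^1(S^2)$ is norm continuous in $\xi$. Hence so is $A_\xi$, which proves the first assertion.

If $\lambda\in\R$ is at distance $\delta>0$ from $\bigcup\sigma(A_\xi)$, then $\|(A_\xi-\lambda)g\|_{L^2}\ge\delta\|g\|_{L^2}$ for all $\xi$ and $g$. Integration in $\xi$ shows that $\lambda\notin\sigma(T_{\hat\Gamma})$. Conversely, let $\lambda\in\sigma(A_{\xi_0})$ and $\delta>0$. There is a unit vector $g$ such that $\|(A_\xi-\lambda)g\|_{L^2}<\delta$ for $\xi=\xi_0$, and hence for $\xi$ in a bounded interval $N$ around $\xi_0$. Testing with $\mathbf 1_N(\xi)g$ and letting $\delta\to0$ shows that $\lambda\in\sigma(T_{\hat\Gamma})$.
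\end{proof}

\subsection{Analysis on polyhedral cones}
Define
$$m_+(\xi)=\max\sigma_\xi,\qquad m_-(\xi)=-\min\sigma_\xi,\qquad\mu_\pm=\sup_{\xi\in\R}m_\pm(\xi).$$
The next two results make up the first theorem of the introduction.

\begin{theorem}\label{thm:cone}
We have $b\le\mu_\pm<1/2$, $\Lambda^\ast=[-\mu_-,-b)\cup(b,\mu_+]$, and
$$\sigma(K^\ast,\EE(\Gamma))=\sigma_{\ess}(K^\ast,\EE(\Gamma))=[-\mu_-,\mu_+].$$
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:T} and Theorem~\ref{thm:sphere}, $\sigma(T_\xi)=\sigma_\xi\cup\{\pm1/2\}$ and $[-b,b]\subset\sigma_\xi\subset[-c,c]$, where $c<1/2$. Lemma~\ref{lem:mellin} therefore shows that $m_\pm\colon\R\to[b,c]$ are continuous. By \eqref{eq:bound} they tend to $b$ at infinity, so they take every value in $(b,\mu_\pm]$. Consequently
$$\bigcup_{\xi\in\R}\sigma_\xi=[-\mu_-,\mu_+].$$
By Theorem~\ref{thm:sphere}, the isolated eigenvalues of $H^\ast(i\xi)$ are exactly the points of $\sigma_\xi\setminus[-b,b]$. This gives the formula for $\Lambda^\ast$.

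Lemma~\ref{lem:mellin} and Proposition~\ref{prop:T} now yield
$$\sigma(K^\ast,\EE(\Gamma))\cup\{\pm1/2\}=[-\mu_-,\mu_+]\cup\{\pm1/2\}.$$
If $\pm1/2$ were in the spectrum of $K^\ast$, it would be an isolated point of it. Then $T_{\hat\Gamma}U=\pm\frac12U$ for some non-zero $U\in\HH$, and $\|U\|_\pm=0$ by \eqref{eq:split}. So $U\in L^6$ would be constant, hence zero, on one side of $\Gamma$. This gives the contradiction $U\in\VV_0\cap\HH$. Thus $\sigma(K^\ast,\EE(\Gamma))=[-\mu_-,\mu_+]$. Since this set has no isolated points, it is also the essential spectrum.
\end{proof}

\begin{theorem}\label{thm:convex}
If $\hat\Gamma$ is convex, then $\mu_-\le\mu_+=\max\sigma_0$.
\end{theorem}

\begin{proof}
We first compute the kernel $G_\xi$ of $(-\Delta_{S^2}+1/4+\xi^2)^{-1}$, cf.\ \cite{QN12}. Under \eqref{eq:cylinder}, the equation $-\Delta U=F$ becomes $(-\partial_t^2-\Delta_{S^2}+\frac14)u=g$, where $g=e^{5t/2}F(e^t\omega)$. For $g\in C_c^\infty(\R\times S^2)$, the Newtonian potential of $F$ provides the solution
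$$u(t,\omega)=\frac1{4\pi}\int_\R\int_{S^2}\frac{g(t',\omega')\,d\omega'\,dt'}{(2\cosh(t-t')-2\omega\cdot\omega')^{1/2}},$$
which decays exponentially in $t$. Taking the Fourier transform, we find that
$$G_\xi(\omega,\omega')=\frac1{4\pi}\int_\R\frac{e^{-i\xi t}\,dt}{(2\cosh t-2\omega\cdot\omega')^{1/2}}.$$
The kernel of $H^\ast(i\xi)$ is therefore
$$-\partial_{n_\omega}G_\xi(\omega,\omega')=\frac{-n_\omega\cdot\omega'}{4\pi}\int_\R\frac{e^{-i\xi t}\,dt}{(2\cosh t-2\omega\cdot\omega')^{3/2}}.$$
Here $n_\omega$ is also the outward normal of the face of $\Gamma$ through $\omega$, so convexity gives $n_\omega\cdot\omega'\le0$ for $\omega'\in\gamma$. Hence, pointwise on $\gamma$,
$$|\Sg_\xi f|\le\Sg_0|f|,\qquad|H^\ast(i\xi)f|\le H^\ast(0)|f|,\qquad f\in L^2(\gamma).$$

Let $m=\max\sigma_0$, and let $\nu$ be the spectral measure of $f\in L^2(\gamma)$ for the self-adjoint operator $H^\ast(i\xi)$ on $\EE_\xi$. Comparing power series term by term, we obtain for $y\in\R$ that
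$$\int e^{y\lambda}\,d\nu(\lambda)=\langle e^{yH^\ast(i\xi)}f,f\rangle_{\EE_\xi}\le\langle e^{|y|H^\ast(0)}|f|,|f|\rangle_{\EE_0}\le e^{|y|m}\big\||f|\big\|_{\EE_0}^2.$$
Letting $y\to\pm\infty$ shows that $\supp\nu\subset[-m,m]$. Since $L^2(\gamma)$ is dense in $\EE_\xi$, it follows that $\sigma_\xi\subset[-m,m]$ for every $\xi$. Thus $\mu_\pm\le m=m_+(0)\le\mu_+$.
\end{proof}

\subsection{Localization to $\partial\Omega$}
The operators $T_D$ of all domains $D\subset\R^3$ act on the same space $\VV$, so they can be compared directly.

\begin{lemma}\label{lem:local}
Let $\chi\in C_c^\infty(\R^3)$ be real, and suppose that $D$ and $D'$ agree in a neighborhood of $\supp\chi$. If $U_n\to0$ weakly in $\VV$ and $(T_D-\lambda)U_n\to0$, then $(T_{D'}-\lambda)(\chi U_n)\to0$.
\end{lemma}

\begin{proof}
The sequence $V_n=(T_{D'}-\lambda)(\chi U_n)$ is weakly null. Since $s_D=s_{D'}$ on $\supp\chi$, the product rule gives
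\begin{align*}
\|V_n\|^2&=\int(s_D-\lambda)\nabla(\chi U_n)\cdot\nabla\overline{V_n}\,dx\\
&=\langle(T_D-\lambda)U_n,\chi V_n\rangle+\int(s_D-\lambda)\nabla\chi\cdot\big(U_n\nabla\overline{V_n}-\overline{V_n}\nabla U_n\big)\,dx.
\end{align*}
The first term tends to $0$ by hypothesis. So does the second, because $U_n$ and $V_n$ are bounded in $\VV$ and tend to $0$ in $L^2_{\loc}$.
\end{proof}

In view of Section~\ref{subsec:T}, the following is the second theorem of the introduction.

\begin{theorem}\label{thm:local}
For a bounded Lipschitz polyhedron $\Omega$ with tangent cones $\Gamma_1,\dots,\Gamma_I$ at its vertices,
$$\sigma_{\ess}(K^\ast,\EE(\partial\Omega))=\bigcup_{1\le i\le I}\sigma(K_i^\ast,\EE(\Gamma_i)).$$
\end{theorem}

\begin{proof}
Let $\lambda\in\sigma(K_i^\ast,\EE(\Gamma_i))$, so that $|\lambda|<1/2$ by Theorem~\ref{thm:cone}. Place the $i$th vertex at the origin. By Proposition~\ref{prop:T} and density, there are unit vectors $U_n\in C_c^\infty(\R^3)$ with $(T_{\hat\Gamma_i}-\lambda)U_n\to0$. The dilations $U\mapsto R^{1/2}U(R\,\cdot)$ are unitary on $\VV$ and commute with $T_{\hat\Gamma_i}$. We may therefore assume that $U_n$ is supported in $\{|x|<1/n\}$, and then $U_n\to0$ weakly. Lemma~\ref{lem:local}, with a cut-off $\chi$ of small support equal to $1$ near the origin, shows that $(U_n)$ is a Weyl sequence for $T_\Omega-\lambda$. By Proposition~\ref{prop:T}, $\lambda\in\sigma_{\ess}(K^\ast,\EE(\partial\Omega))$.

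Conversely, let $\lambda\in\sigma_{\ess}(K^\ast,\EE(\partial\Omega))$, and take a Weyl sequence $(U_n)$ for $T_\Omega-\lambda$ in the space $\HH$ of $\Omega$. Suppose that $\lambda=\pm1/2$. Then $\|U_n\|_\pm\to0$ by \eqref{eq:split}, and $U_n\to0$ in $L^2_{\loc}$, so the traces of $U_n$ tend to $0$ in $H^{1/2}(\partial\Omega)$. This is impossible, since the trace is an isomorphism on $\HH$. Hence $\lambda\ne\pm1/2$.

Near any point of $\partial\Omega$, the polyhedron agrees with a translate of some $\hat\Gamma_i$. Indeed, the wedge or half-space seen at an interior point of an edge or face is also seen at points of that edge or face arbitrarily close to a vertex. We can thus choose finitely many real $\chi_k\in C_c^\infty(\R^3)$, each supported in an open set where $\Omega$ agrees with such a translate $D_k$, so that $\sum\chi_k=1$ on $\partial\Omega$. By \eqref{eq:dirichlet},
$$1=\|U_n\|\le\sum_k\|\chi_kU_n\|.$$
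Hence there is a $k$ for which $\chi_kU_n$ does not tend to $0$, whereas $(T_{D_k}-\lambda)(\chi_kU_n)\to0$ by Lemma~\ref{lem:local}. It follows that $\lambda\in\sigma(T_{D_k})=\sigma(T_{\hat\Gamma_i})$ for some $i$. Since $\lambda\ne\pm1/2$, Proposition~\ref{prop:T} gives $\lambda\in\sigma(K_i^\ast,\EE(\Gamma_i))$.
\end{proof}

\end{document}
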